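\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\vphi}{\varphi}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short route to strong self-absorption]{A short route from Fra\"\i ss\'e limits to strong self-absorption}
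\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghasemi proved that if a category of separable unital $C^*$-algebras dominates a $\otimes$-expansion of itself, then a Fra\"\i ss\'e limit of it with approximately inner half-flip is strongly self-absorbing. We give a short direct proof, which also covers weak Fra\"\i ss\'e limits and non-injective morphisms. The same argument gives a self-contained proof that the Jiang-Su algebra is strongly self-absorbing, with no use of traces or of uniqueness theorems for maps between dimension-drop algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D\not\cong\mathbb C$ be a separable unital $C^*$-algebra. Following Toms and Winter \cite{TW}, one calls $\D$ \emph{strongly self-absorbing} when the embedding $\id_\D\otimes 1_\D:\D\to\D\otimes\D$ is approximately unitarily equivalent to a $*$-isomorphism. Such an algebra has \emph{approximately inner half-flip}, meaning that $\id_\D\otimes1_\D$ and $1_\D\otimes\id_\D$ are approximately unitarily equivalent. The most important example for the classification of nuclear $C^*$-algebras is the Jiang-Su algebra $\Z$, which every other example absorbs \cite{Winter}.

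Jiang and Su \cite{JS} established the half-flip for $\Z$ by hand, and obtained the rest of strong self-absorption from their classification of maps between dimension-drop algebras. Schemaitat \cite{Sch} found a shorter proof, based on the description of $\Z$ by generalized dimension-drop algebras in \cite{RW}. Another approach was suggested in \cite{Eagle}, where $\Z$ is exhibited as a Fra\"\i ss\'e limit (see also \cite{Mas}). It was carried out by Ghasemi, whose main result is the following \cite[Theorems 1.1 and 3.5]{Gh}. The terms are recalled in Sections \ref{sec-pre} and \ref{sec-main}.

\begin{theorem}\label{thm-intro}
Let $\CC$ be a category of separable unital $C^*$-algebras and unital $*$-homomorphisms which (weakly) dominates one of its $\otimes$-expansions. Then every (weak) Fra\"\i ss\'e limit $\D\not\cong\mathbb C$ of $\CC$ with approximately inner half-flip is strongly self-absorbing.
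\end{theorem}

The assumption $\D\not\cong\mathbb C$ is tacit in \cite{Gh}. The category whose only object is $\mathbb C$ shows that it is needed.

The proof in \cite{Gh} transfers the Fra\"\i ss\'e property of a sequence $(\D_n)$ to the larger category, and shows that $(\D_n\otimes\D_n)$ is a weak Fra\"\i ss\'e sequence there. It then uses a back-and-forth theorem for such sequences to produce isomorphisms $\D\to\D\otimes\D$, and passes to a limit of these. None of these four steps is needed here. We apply the hypotheses once, to a first factor embedding, and find that the second factor gives an almost central image of $\D_n$ in $\D$. With the half-flip, this yields unitaries which almost commute with $\D\otimes1$ and move any given element close to $\D\otimes1$. By Baire's theorem, a generic limit of unitary conjugates of $\id_\D\otimes1_\D$ is then onto.

The passage from almost central maps to absorption is a classical idea, going back to McDuff \cite{McD}, Effros and Rosenberg \cite{ER} and Elliott. The closest statements are \cite[Proposition 2.3.5 and Theorem 7.2.2]{Ror} and \cite[Proposition 1.10]{TW}. Our Proposition \ref{prop-absorb} is a version for maps defined only on the building blocks, with the familiar category argument in place of a recursion, and we prove it in full. The unitary in its proof also occurs in Ghasemi's. What we add is the observation that the hypotheses of Theorem \ref{thm-intro} lead to this proposition in a few lines.

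The application to $\Z$ shortens as well. In \cite{Gh} it requires showing that certain sequences are Fra\"\i ss\'e, using the results of \cite{Mas} on trace-preserving embeddings, and the half-flip is quoted from \cite{JS}. We take from \cite[Section 5]{Gh} the map $\Z_{p,q}\otimes\Z_{p,q}\to\Z_{p^2,q^2}$ of restriction to the diagonal, and insert it into the connecting maps of the original construction. Each building block then commutes exactly with a copy of itself inside the next one. For the half-flip we follow the idea of \cite[Proposition 8.3]{JS}, and write down the required unitary in one formula.

Section \ref{sec-pre} contains the definitions, and Theorem \ref{thm-intro} is proved in Section \ref{sec-main}. The last two sections treat $\Z$ and are not used in that proof.

\section{Preliminaries}\label{sec-pre}

All $C^*$-algebras are separable and unital, all $*$-homomorphisms are unital, and $\otimes$ is the minimal tensor product. The morphisms of our categories are $*$-homomorphisms, not necessarily injective. The objects may carry additional data, such as a trace. A sequence $(\D_n,\vphi_n^m)$ has connecting maps $\vphi_n^m:\D_n\to\D_m$ and canonical maps $\vphi_n^\infty$ into its inductive limit.

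\medskip\noindent{\bf Notation.} We write $F\Subset\A$ for a finite subset, $x\approx_\epsilon y$ for $\|x-y\|<\epsilon$, and $\vphi\approx_{\epsilon,F}\psi$ when $\vphi(a)\approx_\epsilon\psi(a)$ for all $a\in F$. For a unitary $u$ we put $\Ad_u(x)=uxu^*$. Two $*$-homomorphisms $\vphi,\psi$ are \emph{approximately unitarily equivalent} if $\psi$ is a pointwise norm limit of maps $\Ad_u\circ\vphi$.

The next two definitions come from the work of Kubi\'s \cite{Kub1,Kub2}, in the approximate form used in \cite{Gh}.

\begin{definition}
A sequence $(\D_n,\vphi_n^m)$ in a category $\CC$ is a \emph{weak Fra\"\i ss\'e sequence} if every object of $\CC$ has a $\CC$-morphism into some $\D_n$, and
\begin{itemize}
\item[($\mathscr{WA}$)] given $\epsilon>0$, $n$ and $F\Subset\D_n$, there is $m\ge n$ such that every $\CC$-morphism $\gamma:\D_m\to\C$ admits a $\CC$-morphism $\eta:\C\to\D_k$, for some $k\ge m$, with $\eta\circ\gamma\circ\vphi_n^m\approx_{\epsilon,F}\vphi_n^k$.
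\end{itemize}
It is a \emph{Fra\"\i ss\'e sequence} if $m=n$ always works. Its limit is then called a \emph{(weak) Fra\"\i ss\'e limit} of $\CC$.
\end{definition}

\begin{definition}
A subcategory $\CC$ of $\KK$ \emph{weakly dominates} $\KK$ if every object of $\KK$ has a $\KK$-morphism into an object of $\CC$, and
\begin{itemize}
\item[($\mathscr{WD}$)] given $\epsilon>0$, $\A\in\CC$ and $F\Subset\A$, there is a $\CC$-morphism $\zeta:\A\to\E$ such that every $\KK$-morphism $\psi:\E\to\B$ admits a $\KK$-morphism $\kappa:\B\to\C$ and a $\CC$-morphism $\alpha:\E\to\C$ with $\kappa\circ\psi\circ\zeta\approx_{\epsilon,F}\alpha\circ\zeta$.
\end{itemize}
It \emph{dominates} $\KK$ if $\zeta=\id_\A$ always works.
\end{definition}

It therefore suffices to prove Theorem \ref{thm-intro} under the weak form of both hypotheses.

\section{Strong self-absorption of Fra\"\i ss\'e limits}\label{sec-main}

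We first move the half-flip to a finite stage.

\begin{lemma}\label{lem-lift}
Let $\D=\varinjlim(\D_n,\vphi_n^m)$ have approximately inner half-flip. Given $\epsilon>0$ and $F\Subset\D_n$, there are $m\ge n$ and a unitary $u\in\D_m\otimes\D$ with
\[
u^*(1\otimes\vphi_n^\infty(b))u\approx_\epsilon\vphi_n^m(b)\otimes1\qquad(b\in F).
\]
\end{lemma}

\begin{proof}
We have $\D\otimes\D=\varinjlim(\D_m\otimes\D)$. This is clear for injective connecting maps. In general it holds because the maximal tensor product commutes with inductive limits, and an algebra with approximately inner half-flip is nuclear (\cite{ER,KP}; see \cite[Theorem 1.6]{TW}). Some unitary of $\D\otimes\D$ satisfies the corresponding strict inequalities in the limit. After a small perturbation it is the image of a unitary in some $\D_m\otimes\D$, and the inequalities then hold at all sufficiently late stages.
\end{proof}

\begin{proposition}\label{prop-absorb}
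Let $\D=\varinjlim(\D_n,\vphi_n^m)$ have approximately inner half-flip, and let $\A$ be a $C^*$-algebra with the following property.
\begin{itemize}
\item[$(*)$] For all $n$, $\epsilon>0$ and $G\Subset\A$ there is a $*$-homomorphism $\beta:\D_n\to\A$ such that each $a\in G$ is at distance less than $\epsilon$ from an element of $\A$ commuting with $\beta[\D_n]$.
\end{itemize}
Then $\iota=\id_\A\otimes1_\D$ is approximately unitarily equivalent to a $*$-isomorphism $\A\to\A\otimes\D$.
\end{proposition}

\begin{proof}
Let $\epsilon>0$, and let $G\Subset\A$ and $F\Subset\D_n$ consist of contractions. Take $m$ and $u$ from Lemma \ref{lem-lift}, then take $\beta:\D_m\to\A$ from $(*)$, and put $v=(\beta\otimes\id_\D)(u)$. If $c\in\A$ commutes with $\beta[\D_m]$, then $c\otimes1$ commutes with $v$. Hence for $a\in G$ and $b\in F$ we have $v^*(a\otimes1)v\approx_{2\epsilon}a\otimes1$ and
\[
v^*(a\otimes\vphi_n^\infty(b))v\approx_{2\epsilon}(a\otimes1)\,v^*(1\otimes\vphi_n^\infty(b))v\approx_\epsilon a\beta(\vphi_n^m(b))\otimes1 .
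\]
Let $\epsilon$ tend to $0$, and let $G$ and $\vphi_n^\infty[F]$ increase to dense subsets of the unit balls. By linearity and density, the resulting unitaries $v_j$ satisfy
\begin{equation}\label{eq-v}
\|v_j^*\iota(a)v_j-\iota(a)\|\to0\quad\text{and}\quad\dist(v_j^*xv_j,\iota[\A])\to0
\end{equation}
for all $a\in\A$ and $x\in\A\otimes\D$.

Since $\A$ is separable, the $*$-homomorphisms $\A\to\A\otimes\D$ form a completely metrizable space under pointwise norm convergence. Let $X$ be the closure in this space of the set of maps $\Ad_w\circ\iota$, with $w$ unitary. For $x\in\A\otimes\D$ and $k\ge1$ the set
\[
X_{x,k}=\{\Phi\in X:\dist(x,\Phi[\A])<1/k\}
\]
is open in $X$. It is also dense. Indeed, for any unitary $w$ the maps $\Phi_j=\Ad_{wv_j}\circ\iota$ converge to $\Ad_w\circ\iota$ by \eqref{eq-v}, while
\[
\dist(x,\Phi_j[\A])=\dist(v_j^*(w^*xw)v_j,\iota[\A])\to0 .
\]
By Baire's theorem some $\Phi$ lies in $X_{x,k}$ for all $k$ and all $x$ in a countable dense set, so it has dense range. Like every member of $X$, it is isometric and approximately unitarily equivalent to $\iota$. Thus it is the required $*$-isomorphism.
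\end{proof}

\begin{definition}[{\cite[Definition 3.4]{Gh}}]
A category $\KK\supseteq\CC$ is a \emph{$\otimes$-expansion} of $\CC$ if it contains the object $\E\otimes\E$ and both factor embeddings $\E\to\E\otimes\E$ for each $\E\in\CC$, the map $\vphi\otimes\vphi$ for each $\CC$-morphism $\vphi$, and all inner automorphisms of its own objects.
\end{definition}

Of these requirements we use only the first factor embeddings. The next statement therefore contains Theorem \ref{thm-intro}.

\begin{theorem}\label{thm-main}
Let $\CC$ weakly dominate a category $\KK$ which contains $\id_\E\otimes1_\E:\E\to\E\otimes\E$ for every $\E\in\CC$. Let $\D$ be a weak Fra\"\i ss\'e limit of $\CC$ with approximately inner half-flip. Then $\id_\D\otimes1_\D$ is approximately unitarily equivalent to a $*$-isomorphism $\D\to\D\otimes\D$.
\end{theorem}

\begin{proof}
Let $(\D_n,\vphi_n^m)$ be a weak Fra\"\i ss\'e sequence of $\CC$ with limit $\D$. We check $(*)$ for $\A=\D$. We are free to increase $n$ and to perturb $G$, so assume that $G=\vphi_n^\infty[F]$ with $F\Subset\D_n$.

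Take $m$ from ($\mathscr{WA}$) for $\epsilon/2$ and $F$. Take $\zeta:\D_m\to\E$ from ($\mathscr{WD}$) for $\epsilon/2$ and $\vphi_n^m[F]$, and put $\theta=\zeta\circ\vphi_n^m$. Applying ($\mathscr{WD}$) to $\id_\E\otimes1_\E$ gives $\kappa:\E\otimes\E\to\C$ and a $\CC$-morphism $\alpha:\E\to\C$. Applying ($\mathscr{WA}$) to $\alpha\circ\zeta$ then gives $\eta:\C\to\D_k$. By the choice of these maps,
\[
\eta\circ\kappa(\theta(a)\otimes1)\approx_{\epsilon/2}\eta\circ\alpha(\theta(a))\approx_{\epsilon/2}\vphi_n^k(a)\qquad(a\in F).
\]
Put $\lambda=\vphi_k^\infty\circ\eta\circ\kappa$ and $\beta(b)=\lambda(1\otimes\theta(b))$ for $b\in\D_n$. For $a\in F$, the element $\lambda(\theta(a)\otimes1)$ commutes with $\beta[\D_n]$ and is at distance less than $\epsilon$ from $\vphi_n^\infty(a)$. So $(*)$ holds, and Proposition \ref{prop-absorb} applies.
\end{proof}

\section{A sequence for the Jiang-Su algebra}\label{sec-seq}

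For coprime $p,q$, the \emph{prime dimension-drop algebra} $\Z_{p,q}$ consists of the continuous functions $f:[0,1]\to M_p\otimes M_q$ with $f(0)\in M_p\otimes1$ and $f(1)\in1\otimes M_q$. Define representations $\pi_0,\pi_1$, of dimensions $p$ and $q$, by $f(0)=\pi_0(f)\otimes1$ and $f(1)=1\otimes\pi_1(f)$. A $*$-homomorphism $\Z_{p,q}\to\Z_{P,Q}$ is \emph{diagonalizable} if it has the form
\[
\Ad_u\circ\Delta,\qquad\Delta(f)=\diag(f\circ\xi_1,\dots,f\circ\xi_k),
\]
for a unitary $u\in C([0,1],M_{PQ})$ and continuous \emph{eigenvalue maps} $\xi_i:[0,1]\to[0,1]$. A composition of such maps is diagonalizable, and its eigenvalue maps are the compositions of those of the factors.

By a \emph{Jiang-Su sequence} we mean a sequence of prime dimension-drop algebras and diagonalizable embeddings $\vphi_n^m$ whose eigenvalue maps have ranges of diameter at most $2^{n-m}$. These are the sequences of \cite[Proposition 2.5]{JS}. Their limits are simple with a unique trace, and are all isomorphic \cite[Proposition 2.8 and Theorem 6.2]{JS}; this common limit is the Jiang-Su algebra $\Z$. These facts serve only to name the limit of the sequence below, and no argument depends on them.

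The following lemma is the inductive step of the construction in \cite{JS}. We include its proof.

\begin{lemma}\label{lem-step}
For coprime $p,q$ there are coprime $P>p$, $Q>q$ and a diagonalizable embedding $\Z_{p,q}\to\Z_{P,Q}$ whose eigenvalue maps are among $t/2$, $1/2$ and $(t+1)/2$.
\end{lemma}

\begin{proof}
Pick distinct primes $k_0,k_1>2pq$ and put $P=k_0p$, $Q=k_1q$ and $k=k_0k_1$. Then $P,Q$ are coprime and $P+Q<k$. Choose $1\le r_0\le Q$ and $1\le r_1\le P$ with $Q\mid k-r_0$ and $P\mid k-r_1$. Let $\Delta$ have $k$ eigenvalue maps, of which $r_0$ equal $t/2$, $r_1$ equal $(t+1)/2$, and the rest equal $1/2$. Their ranges cover $[0,1]$, so $\Delta$ is injective.

At $t=0$, the map $\Delta$ is the sum of $k-r_0$ copies of evaluation at $1/2$ and $r_0q$ copies of $\pi_0$. Both numbers are multiples of $Q$, since $kq=k_0Q$. So some unitary $u(0)$ conjugates this representation into $M_P\otimes1$. By symmetry, some unitary $u(1)$ conjugates the representation at $t=1$ into $1\otimes M_Q$. Join the two by a path $u$ of unitaries, and take $\Ad_u\circ\Delta$.
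\end{proof}

\begin{proposition}\label{prop-seq}
There is a Jiang-Su sequence $(\A_n,\vphi_n^m)$, with $\A_n=\Z_{p_n,q_n}$ and $p_n,q_n\to\infty$, for which there are $*$-homomorphisms $\mu_n:\A_n\otimes\A_n\to\A_{n+1}$ satisfying $\mu_n(f\otimes1)=\vphi_n^{n+1}(f)$ for all $f\in\A_n$.
\end{proposition}

\begin{proof}
Start with $\A_1=\Z_{2,3}$, and suppose that $\A_n=\Z_{p,q}$ has been chosen. After reordering the tensor factors, the formula $\rho(f\otimes g)(t)=f(t)\otimes g(t)$ defines a $*$-homomorphism $\rho:\A_n\otimes\A_n\to\Z_{p^2,q^2}$. Let $\psi:\Z_{p^2,q^2}\to\A_{n+1}$ be given by Lemma \ref{lem-step}, and put
\[
\mu_n=\psi\circ\rho,\qquad\vphi_n^{n+1}(f)=\mu_n(f\otimes1).
\]
The map $f\mapsto\rho(f\otimes1)$ is diagonalizable with all eigenvalue maps equal to the identity. So $\vphi_n^{n+1}$ is a diagonalizable embedding with $\frac12$-Lipschitz eigenvalue maps, and those of $\vphi_n^m$ are $2^{n-m}$-Lipschitz.
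\end{proof}

\section{Strong self-absorption of $\Z$}\label{sec-Z}

It remains to supply the half-flip. As in \cite[Proposition 8.3]{JS}, we start from a twisted flip of matrices and correct it near the boundary of the square by functional calculus.

\begin{proposition}\label{prop-flip}
The limit of any Jiang-Su sequence $(\A_n,\vphi_n^m)$ has approximately inner half-flip.
\end{proposition}

\begin{proof}
Let $\epsilon>0$ and $F\Subset\A_n$. By uniform continuity, for large $m$ the map $\vphi=\vphi_n^m=\Ad_u\circ\Delta$ satisfies $\Delta(f)(x)\approx_\epsilon\Delta(f)(y)$ for all $f\in F$ and $x,y\in[0,1]$. Write $\A_m=\Z_{P,Q}$ and $M=M_P\otimes M_Q$. It suffices to find a unitary $U\in\A_m\otimes\A_m$ with
\begin{equation}\label{eq-goal}
U(\vphi(f)\otimes1)U^*\approx_{3\epsilon}1\otimes\vphi(f)\qquad(f\in F).
\end{equation}

Choose $0<\delta<1/2$ and a continuous $r:[0,1]\to[0,1]$, equal to $0$ on $[0,\delta]$ and to $1$ on $[1-\delta,1]$, so close to the identity that $\vphi(f)\circ r\approx_\epsilon\vphi(f)$ for $f\in F$. Put
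\[
w=w(x,y)=u(r(y))\,u(r(x))^*,\qquad h(t)=\max\{0,1-t/\delta\},\qquad k(t)=h(1-t).
\]
Let $S,T\in M\otimes M$ be the self-adjoint unitaries which exchange the two copies of $M_P$ and the two copies of $M_Q$, respectively. They commute, and $ST$ implements the flip of $M\otimes M$. Write $S^t=e^{i\pi t(1-S)/2}$ and $T^t=e^{i\pi t(1-T)/2}$, so that $S^1=S$ and $T^1=T$. Define
\[
U(x,y)=S^{k(y)(1-k(x))}\,T^{h(y)(1-h(x))}\;W\;S^{k(x)}\,T^{h(x)},
\]
where $W=(1\otimes w)ST=ST(w\otimes1)$. This is a continuous unitary function on $[0,1]^2$. On the edges of the square,
\begin{align*}
U(0,y)&=S^{k(y)}(1\otimes w)S&&\in(M_P\otimes1)\otimes M,\\
U(1,y)&=T^{h(y)}(1\otimes w)T&&\in(1\otimes M_Q)\otimes M,\\
U(x,0)&=S(w\otimes1)S^{k(x)}&&\in M\otimes(M_P\otimes1),\\
U(x,1)&=T(w\otimes1)T^{h(x)}&&\in M\otimes(1\otimes M_Q).
\end{align*}
In the third line we moved $T^{h(x)}$ past $w\otimes1$, which is allowed because $w(x,0)=1$ whenever $h(x)\ne0$. In the fourth we used that $w(x,1)=1$ whenever $k(x)\neq0$. For any $\B$, the algebra $\A_m\otimes\B$ consists of the functions in $C([0,1],M\otimes\B)$ with endpoint values in $M_P\otimes1\otimes\B$ and $1\otimes M_Q\otimes\B$. Applying this in each variable, the four lines say that $U\in\A_m\otimes\A_m$.

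Now let $f\in F$ and $g=\vphi(f)\circ r$. If $h(t)\ne0$, then $g(t)\in M_P\otimes1$, so $T$ commutes with $g(t)\otimes1$ and $1\otimes g(t)$. If $k(t)\ne0$, the same is true of $S$. Hence the two factors to the right of $W$ commute with $g(x)\otimes1$, and the two to its left commute with $1\otimes g(y)$. Finally,
\[
W(g(x)\otimes1)W^*=1\otimes wg(x)w^*\approx_\epsilon1\otimes g(y),
\]
because $\Delta(f)(r(x))\approx_\epsilon\Delta(f)(r(y))$. Thus $U(g\otimes1)U^*\approx_\epsilon1\otimes g$, and \eqref{eq-goal} follows.
\end{proof}

\begin{corollary}\label{cor-Z}
The Jiang-Su algebra is strongly self-absorbing.
\end{corollary}

\begin{proof}
Write $\Z$ as the limit of a sequence from Proposition \ref{prop-seq}; clearly $\Z\not\cong\mathbb C$. For $m\ge n$, the range of
\[
\beta:\A_n\to\Z,\qquad\beta(b)=\vphi_{m+1}^\infty\circ\mu_m(1\otimes\vphi_n^m(b)),
\]
commutes with $\vphi_{m+1}^\infty\circ\mu_m[\A_m\otimes1]=\vphi_m^\infty[\A_m]$. These subalgebras increase and have dense union, so $(*)$ holds with $\A=\D=\Z$. Apply Propositions \ref{prop-flip} and \ref{prop-absorb}.
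\end{proof}

\begin{remark}
As with the sequences used in \cite[Theorem 4.6]{Gh}, no classification is needed to see that the limit in Proposition \ref{prop-seq} is independent of the choices made.

First, there is a $*$-homomorphism $\Z_{p,q}\to\Z_{P,Q}$ whenever $P,Q\ge pq$. Indeed, $P$ and $Q$ are then nonnegative integer combinations of $p$ and $q$, so there are representations $\sigma_0$ in $M_P$ and $\sigma_1$ in $M_Q$ which are sums of copies of $\pi_0$ and $\pi_1$. Since $p,q$ are coprime and the dimensions agree, the multiplicities of $(\pi_0,\pi_1)$ in $\sigma_0\otimes1_Q$ and in $1_P\otimes\sigma_1$ differ by an integer multiple of $(q,-p)$. The point evaluations join $q$ copies of $\pi_0$ to $p$ copies of $\pi_1$, and the unitary group of $M_{PQ}$ is connected. So a path of representations joins $\sigma_0\otimes1_Q$ to $1_P\otimes\sigma_1$, and such a path is a $*$-homomorphism into $\Z_{P,Q}$.

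Now let $(\A_n)$ and $(\B_n)$ be sequences as in Proposition \ref{prop-seq}, with limits $\A$ and $\B$. Each $\B_n$ maps into $\A_m$ for all large $m$. Using these maps in place of $\vphi_n^m$ in the proof of Corollary \ref{cor-Z} gives $\A\cong\A\otimes\B$. By symmetry $\B\cong\B\otimes\A$, and so $\A\cong\B$.
\end{remark}

\end{document}
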